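\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ha}{\mathsf{HA}}
\newcommand{\pa}{\mathsf{PA}}
\newcommand{\LEM}[1]{{#1}\text{-}\mathrm{LEM}}
\newcommand{\DNE}[1]{{#1}\text{-}\mathrm{DNE}}
\newcommand{\CONS}[1]{{#1}\text{-}\mathrm{CONS}}
\newcommand{\DNS}{\mathrm{DNS}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\LLPO}{\mathrm{LLPO}}
\newcommand{\WLPO}{\mathrm{WLPO}}
\newcommand{\tH}{\mathsf{H}_k}
\newcommand{\tD}{\mathsf{D}_k}
\newcommand{\tM}{\mathsf{M}_k}
\newcommand{\tL}{\mathsf{L}_k}
\newcommand{\tML}{\mathsf{ML}_k}
\newcommand{\tW}{\mathsf{W}_k}
\newcommand{\F}{\mathrm{F}}
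\newcommand{\E}{\mathrm{E}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\vp}{\varphi}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\rk}{\mathrm{rk}}

\title{The largest conservation classes for semi-classical arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fujiwara and Kurahashi proved that $\pa$ is conservative over $\ha+\LEM{\Sigma_k}$ for a class of formulas extending $\Pi_{k+2}$, and that $\LEM{\Sigma_k}$ is necessary for this. We give exact forms of both halves of their theorem. Call two formulas similar if they have the same tree of connectives and quantifiers. For each theory $T$ in the arithmetical hierarchy of classical principles, we define a decidable class $\C_T$ such that $\pa$ is $\C_T$-conservative over $T$, while every formula outside $\C_T$ is similar to a sentence provable in $\pa$ but not in $T$. Conversely, for each class closed under similarity, we determine which principles of the hierarchy follow from its conservation theorem. As an application, we show that Fujiwara and Kurahashi's diagram of conservation theorems is a strict chain of five equivalence classes.
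\end{abstract}

\section{Introduction}
Classical arithmetic $\pa$ is conservative over intuitionistic arithmetic $\ha$ for negative formulas, by the G\"odel--Gentzen translation, and for $\Pi_2$ formulas, by Friedman's translation \cite{Fri78}. Larger classes were obtained by refining these methods \cite{Lei85,TvD88,Ishi00}. For \textbf{semi-classical arithmetic}, that is, for theories between $\ha$ and $\pa$, Fujiwara and Kurahashi proved the following (see also Berardi \cite{Ber04}). The classes $\V_{k+1}\supseteq\Pi_{k+2}$ and $\Q_{k+1}$ are recalled in Section~\ref{sec:frame}.

\begin{proposition}[{\cite[Theorems 3.17 and 5.9]{FK23}}]\label{prop:FK}\leavevmode
\begin{enumerate}
\item For $\psi\in\Q_{k+1}$ and $\vp\in\V_{k+1}$, if $\pa\vdash\psi\to\vp$, then $\ha+\LEM{\Sigma_k}\vdash\psi\to\vp$.
\item $\pa$ is $\V_{k+1}$-conservative over a semi-classical arithmetic $T$ if and only if $T\vdash\LEM{\Sigma_k}$.
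\end{enumerate}
\end{proposition}

Thus the theory cannot be weakened. It remains to ask how far the class of formulas can be enlarged. The set of all formulas for which conservation holds is not recursively enumerable (Remark~\ref{rem:re}). The classes used in conservation theorems, however, are defined by logical form. Call two formulas \textbf{similar} if they differ only in their prime subformulas and in the variables attached to their quantifiers. Then $\Sigma_k$, $\Pi_k$, $\V_{k+1}$ and $\Q_{k+1}$ are all closed under similarity. We answer the question for all such classes, and for every theory in the hierarchy of Akama et al.\ \cite{ABHK04}.

\begin{theorem}\label{thm:main}
Let $T\ne\pa$ be axiomatized over $\ha$ by any selection of the schemes $\LEM{\Sigma_n}$, $\LEM{\Pi_n}$, $\LEM{\Delta_n}$, $\DNE{\Sigma_n}$ and $\DNE{(\Pi_n\lor\Pi_n)}$, $n\geq1$. Let $\C_T$ be the decidable class of Definition~\ref{def:C}. For every class $\Gamma$ closed under similarity, the following are pairwise equivalent:
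\begin{enumerate}
\item $\Gamma\subseteq\C_T$;
\item $\pa$ is $\Gamma$-conservative over $T$;
\item $\pa$ is conservative over $T$ for the sentences in $\Gamma$.
\end{enumerate}
\end{theorem}

The theorem appears to be new already for $T=\ha$. For example, $\pa$ is conservative over $\ha$ for $\neg\neg(\Pi_2\lor\Pi_1)$ and for $\neg\Pi_1\to\neg\neg\Pi_2$, but not for $\neg\neg(\Pi_2\lor\Pi_2)$.

In Section~\ref{sec:cons}, we define $\C_T$ by a grading of formulas and prove the conservation theorem. It contains Proposition~\ref{prop:FK}.(1), and it too allows hypotheses in $\Q_{k+1}$. The lowest grade comes from the classes of \cite{Ishi00,FK23}, and the next one from the spreading, isolating and wiping formulas of \cite{Lei85} and \cite[Section 2.3]{TvD88}. A further grade allows a conservation theorem to be used under a negation. The grading records exactly how these three can be combined.

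In Section~\ref{sec:opt}, we prove that $\C_T$ cannot be enlarged. For each $T$, a single realizability interpretation refutes all the other logical forms. Relativized and bounded realizability are established tools for separating individual principles \cite{ABHK04,Koh15,KKKN26}; the work here lies in reducing an arbitrary formula outside $\C_T$ to a short list of counterexamples. The closest earlier result known to us is Orevkov's classification of the Glivenko classes of predicate logic \cite{Ore68}. Those classes are defined by the polarities of logical symbols, regardless of their nesting, and the atoms are not assumed decidable.

In Section~\ref{sec:rev}, we turn to Proposition~\ref{prop:FK}.(2). For each $\Gamma$ closed under similarity, we determine which principles of the hierarchy follow from $\Gamma$-conservativity. In particular, we find all such $\Gamma$ for which Proposition~\ref{prop:FK}.(2) holds. In Section~\ref{sec:chain}, we decide all implications in \cite[Figure 1]{FK23} and answer the questions in \cite[Remarks 5.20 and 5.21]{FK23}. Item numbers of \cite{FK23} refer to its arXiv version.

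\section{Framework}\label{sec:frame}
We use $\ha$ as in \cite[Section 1.3]{Tro73}, with symbols for all primitive recursive functions. The constant $\bot$ counts as a prime formula, and $\neg\vp$ is $\vp\to\bot$. A scheme stands for the universal closures of its instances. The classes $\Sigma_k$ and $\Pi_k$ consist of prenex formulas. A formula $\vp$ is \textbf{decidable} (resp.\ \textbf{stable}) in $T$ if $T$ proves $\vp\lor\neg\vp$ (resp.\ $\neg\neg\vp\to\vp$). The schemes $\LEM{\Gamma}$ and $\DNE{\Gamma}$ assert this for all $\vp\in\Gamma$. We put $\tH:=\ha+\LEM{\Sigma_k}$. Our metatheory is classical.

\begin{definition}[cf.\ \cite{ABHK04,FK23}]
Let $\F_0$ be the class of quantifier-free formulas. With $F$ ranging over $\F_k$ and $P$ over prime formulas, three classes are generated by the clauses
\begin{align*}
F,\ E\land E',\ E\lor E',\ U\to E,\ \exists xE&\in\E_{k+1},\\
F,\ U\land U',\ U\lor U',\ E\to U,\ \forall xU&\in\U_{k+1},\\
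P,\ Q\land Q',\ Q\lor Q',\ E\to Q,\ \forall xQ,\ \exists xQ&\in\Q_{k+1},
\end{align*}
where each letter ranges over the corresponding class. The class $\F_{k+1}$ is the closure of $\E_{k+1}\cup\U_{k+1}$ under $\land,\lor,\to$, and $\V_{k+1}$ is the closure of $\E_{k+1}$ under $\land,\forall$.
\end{definition}

Our $\F_k,\E_{k+1},\U_{k+1}$ are the cumulative classes $\F_k^+,\E_{k+1}^+,\U_{k+1}^+$ of \cite{FK23} (see Propositions 4.1 and 6.10 there). From now on $k\ge0$ is fixed. We write $\F,\E,\U,\Q$ for $\F_k,\E_{k+1},\U_{k+1},\Q_{k+1}$, and $\sigma,\sigma'$ range over $\Sigma_{k+1}$.

A subformula is \textbf{strictly positive} (s.p.) if it does not lie within the antecedent of an implication. The following facts are immediate by induction. The class $\F$ is closed under subformulas, and $\E\cap\U=\F\subseteq\Q$. We have $\forall x\vp\in\E$ only if $\forall x\vp\in\F$, and $\exists x\vp\in\U$ only if $\exists x\vp\in\F$. Every other compound formula belongs to $\E$ or $\U$ exactly when the corresponding clause applies. Hence $\E$ and $\U$ are closed under s.p.\ subformulas. Finally, $\vp\in\Q$ if and only if all s.p.\ implications in $\vp$ have their antecedents in $\E$.

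We use the following from \cite[Sections 3, 5 and 6]{FK23}. In $\tH$, every formula in $\F$ is decidable and equivalent to a $\Sigma_{k+1}$ formula. Modulo $\tH$, the $\Pi_{k+1}$ formulas are the negations of the $\Sigma_{k+1}$ formulas, and the negation of a $\Pi_k$ formula is $\Sigma_k$. If $\vp^N$ denotes the G\"odel--Gentzen translation, then by \cite[Lemma 3.14]{FK23}
\begin{equation}\label{eq:spread}
\tH\vdash\psi\to\psi^N\quad\text{for }\psi\in\Q.
\end{equation}

We also use tacitly that $\Sigma_{k+1}$ is closed, modulo $\ha$, under $\land$, $\lor$, $\exists$ and bounded universal quantification. For $\sigma\equiv\exists y\delta$ and $\sigma'\equiv\exists y\delta'$ with $\delta,\delta'\in\Pi_k$, Rosser's witness comparison gives the formulas
\[
\hat\sigma:\equiv\exists y(\delta(y)\land\forall z<y\,\neg\delta'(z)),\qquad
\hat\sigma':\equiv\exists y(\delta'(y)\land\forall z\le y\,\neg\delta(z)).
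\]
They are $\Sigma_{k+1}$ modulo $\tH$, and $\tH$ proves
\begin{equation}\label{eq:wc}
\hat\sigma\to\sigma,\quad\hat\sigma'\to\sigma',\quad\sigma\lor\sigma'\to\hat\sigma\lor\hat\sigma',\quad\neg(\hat\sigma\land\hat\sigma').
\end{equation}

Each of the following principles implies $\LEM{\Sigma_k}$ \cite{ABHK04}, and over $\tH$ it takes the displayed form:
\[
\begin{array}{ll}
\LEM{\Delta_{k+1}}:&(\sigma\lr\neg\sigma')\to\sigma\lor\neg\sigma;\\
\MP:=\DNE{\Sigma_{k+1}}:&\neg\neg\sigma\to\sigma;\\
\LLPO:=\DNE{(\Pi_{k+1}\lor\Pi_{k+1})}:&\neg(\sigma\land\sigma')\to\neg\sigma\lor\neg\sigma';\\
\WLPO:=\LEM{\Pi_{k+1}}:&\neg\sigma\lor\neg\neg\sigma.
\end{array}
\]
Moreover, $\WLPO$ implies $\LLPO$, each of $\MP$ and $\LLPO$ implies $\LEM{\Delta_{k+1}}$, and $\MP+\WLPO$ is equivalent to $\LEM{\Sigma_{k+1}}$ \cite{ABHK04}. Therefore every theory in Theorem~\ref{thm:main} is, for some $k$, one of the six \textbf{theories of level $k$}:
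\begin{gather*}
\tH,\qquad\tD:=\tH+\LEM{\Delta_{k+1}},\qquad\tM:=\tH+\MP,\\
\tL:=\tH+\LLPO,\qquad\tML:=\tH+\MP+\LLPO,\qquad\tW:=\tH+\WLPO.
\end{gather*}
Applying $\LLPO$ to $\hat\sigma$ and $\hat\sigma'$, we see that $\tL$ proves the disjunctive Markov principle
\begin{equation}\label{eq:mpv}
\neg\neg(\sigma\lor\sigma')\to\neg\neg\sigma\lor\neg\neg\sigma'.
\end{equation}

\begin{definition}
A formula is \textbf{witnessing} if it has an s.p.\ subformula $\exists x\psi\notin\F$. It is \textbf{branching} if it is witnessing or has an s.p.\ subformula $\psi\lor\chi$ with $\psi,\chi\notin\F$. We write $\Gamma^\circ$ for the class of non-witnessing formulas in $\Gamma$.
\end{definition}

\begin{lemma}\label{lem:nf}
There are $\Sigma_{k+1}$ formulas $\sigma_\vp$ for $\vp\in\E$ and $\nu_\vp$ for $\vp\in\U$ such that:
\begin{enumerate}
\item $\tH$ proves $\sigma_\vp\to\vp$ and $\nu_\vp\to\neg\vp$, and $\pa$ proves the converses;
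\item $\tL$ proves $\vp\to\neg\neg\sigma_\vp$ for $\vp\in\E$, and $\vp\lr\neg\nu_\vp$ for $\vp\in\U$;
\item $\tL$ proves $\vp\lr\neg\neg\sigma_\vp$ for $\vp\in\E^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\vp\in\F$, take equivalents of $\vp$ and $\neg\vp$. Otherwise let $\sigma_\vp$ be $\sigma_\psi\land\sigma_\chi$, $\sigma_\psi\lor\sigma_\chi$, $\nu_\psi\lor\sigma_\chi$ or $\exists x\sigma_\psi$ according as $\vp$ is $\psi\land\chi$, $\psi\lor\chi$, $\psi\to\chi$ or $\exists x\psi$. Let $\nu_\vp$ be $\nu_\psi\lor\nu_\chi$, $\nu_\psi\land\nu_\chi$, $\sigma_\psi\land\nu_\chi$ or $\exists x\nu_\psi$ according as $\vp$ is $\psi\land\chi$, $\psi\lor\chi$, $\psi\to\chi$ or $\forall x\psi$. Items 1 and 2 follow by simultaneous induction, where $\LLPO$ is used only for disjunctions in $\U$. For item 3, we show by induction that $\vp$ is stable. A member of $\E^\circ$ beginning with a quantifier is in $\F$. Stability passes to conjunctions, and from the consequent to an implication. For disjunctions, use \eqref{eq:mpv}.
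\end{proof}

\section{Conservation theorems for the classes $\C_T$}\label{sec:cons}
In this section and the next, $T$ is a theory of level $k$. We often omit the subscript $T$.

\begin{definition}
The classes $\B_T$ and $\D_T$ are given by
\[
\begin{array}{c|ccccc}
T&\tH,\ \tD&\tM&\tL&\tML&\tW\\\hline
\B_T&\F&\E&\U\cup\E^\circ&\U\cup\E&\F_{k+1}^\circ\\
\D_T&\F&\F&\F&\F&\F_{k+1}^\circ
\end{array}
\]
Let $B$ range over $\B_T$, $D$ over $\D_T$, and $\vp$ over all formulas. The class $\N_T$ is generated by
\[
B,\ N\land N',\ \forall xN,\ \vp\to N,\ D\lor N,\ N\lor D\in\N_T.
\]
\end{definition}
Note that every non-branching formula belongs to $\N_T$.

\begin{definition}\label{def:C}
For $i,j\in\{0,1,2,3\}$, put $i*j:=\max(i,j)$ if $i+j\le2$, and $i*j:=3$ otherwise. We define \textbf{grades} $l(\vp),r(\vp)\le3$ and the class $\C_T$ by simultaneous recursion. Prime formulas have both grades $0$, and
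\[
\begin{array}{c|c|c}
\vp&l(\vp)&r(\vp)\\\hline
\psi\land\chi&l(\psi)*l(\chi)&\max(r(\psi),r(\chi))\\
\psi\lor\chi&\max(l(\psi),l(\chi))&r(\psi)*r(\chi)\\
\psi\to\chi&\max(r(\psi),l(\chi))&l(\psi)*r(\chi)\\[3pt]
\exists x\psi&l(\psi)&\begin{cases}0&\text{if }\psi\in\E\\1*r(\psi)&\text{otherwise}\end{cases}\\[14pt]
\forall x\psi&\begin{cases}0&\text{if }\psi\in\Q\\1*l(\psi)&\text{otherwise}\end{cases}&
\begin{cases}r(\psi)&\text{if }\psi\in\N_T\\2&\text{if }\psi\in\C_T\setminus\N_T\\3&\text{otherwise.}\end{cases}
\end{array}
\]
The class $\C_T$ consists of the formulas in $\E$, the formulas $N\in\N_T$ with $r(N)\le2$, and the formulas
\[
C\land C',\quad\forall xC,\quad Q\to C,\quad D\lor C,\quad C\lor D
\]
with $C,C'\in\C_T$, $Q\in\Q$ and $D\in\D_T\cap\E$.
\end{definition}

\begin{remark}
The class $\C_T$ is decidable and closed under similarity. It contains $\psi\to\vp$ for all $\psi\in\Q_{k+1}$ and $\vp\in\V_{k+1}$, and all formulas without $\lor$ and $\exists$. For $T=\tH$, formulas in $\Pi_{k+1}$, $\Sigma_{k+2}$ and $\Pi_{k+2}$ have $r$-grade $0$, $1$ and $2$ respectively. Hence $\C_T$ contains the forms
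\[
\neg\neg(\Pi_{k+2}\lor\Pi_{k+1}),\qquad\neg\Pi_{k+1}\to\neg\neg\Pi_{k+2},\qquad\neg\Pi_{k+2}\to\neg\Pi_{k+2},
\]
but neither $\neg\neg(\Pi_{k+2}\lor\Pi_{k+2})$ nor $\neg\Sigma_{k+2}\to\neg\neg\Pi_{k+2}$.
\end{remark}

Let $S\supseteq\tH$ be semi-classical arithmetic. We say that $\vp$ is \textbf{conservative over $S$} if, for all $\psi\in\Q$, $\pa\vdash\psi\to\vp$ implies $S\vdash\psi\to\vp$.

\begin{lemma}\label{lem:closure}
Every formula in $\E$ is conservative over $S$. If $\vp$ and $\vp'$ are conservative over $S$, then so are $\vp\land\vp'$, $\forall x\vp$, $\chi\to\vp$ for $\chi\in\Q$, and $\chi\lor\vp$ and $\vp\lor\chi$ for $\chi\in\E$ decidable in $S$.
\end{lemma}
\begin{proof}
The first assertion follows from Proposition~\ref{prop:FK}.(1). For $\forall x\vp$, rename $x$ in the hypothesis $\psi$. For $\chi\to\vp$, use the hypothesis $\psi\land\chi\in\Q$. In the last case, the disjunction is equivalent in $S$ to $\neg\chi\to\vp$, and $\neg\chi\in\Q$.
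\end{proof}

\begin{lemma}\label{lem:base}
Every formula in $\D_T$ is decidable in $T$. For every $\vp\in\B_T$, there is $\psi\in\Q$ such that $T\vdash\neg\psi\to\vp$ and $\pa\vdash\vp\to\neg\psi$.
\end{lemma}
\begin{proof}
For $T\ne\tW$, this follows from Lemma~\ref{lem:nf}, with $\psi:\equiv\neg\sigma_\vp$ or $\psi:\equiv\nu_\vp$.

Let $T=\tW$ and $\vp\in\F_{k+1}$. By Lemma~\ref{lem:nf} and Glivenko's theorem for propositional logic, $T\vdash\neg\neg\vp\lr\neg\psi$ for some $\psi$ built from formulas $\sigma$ and $\neg\sigma$ by $\land$ and $\lor$. Then $\psi\in\Q$, and $\neg\psi$ is decidable by $\WLPO$. It remains to show by induction that every $\vp\in\F_{k+1}^\circ$ is stable, and hence decidable. The cases of $\land$ and $\to$ are clear, and a disjunction of decidable formulas is decidable. A member of $\F_{k+1}^\circ$ beginning with a quantifier lies in $\U$, so Lemma~\ref{lem:nf}.(2) applies.
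\end{proof}

We now give the meaning of the grades. Write $\theta\sqsubseteq\theta'$ if $T\vdash\theta\to\neg\neg\theta'$ and $\pa\vdash\theta'\to\theta$. Put
\begin{align*}
\Pc_0&:=\{\theta\mid\theta\sqsubseteq\psi\text{ for some }\psi\in\Q\},\\
\Pc_1&:=\{\theta\mid T\vdash\theta\to\theta^N\},\\
\Pc_2&:=\{\theta\mid\neg\theta\text{ is conservative over }T\}.
\end{align*}

\begin{lemma}\label{lem:P}\leavevmode
\begin{enumerate}
\item If $\theta\sqsubseteq\theta'\in\Pc_i$, then $\theta\in\Pc_i$.
\item $\Q\subseteq\Pc_0\subseteq\Pc_1\subseteq\Pc_2$.
\item Each $\Pc_i$ is closed under $\lor$ and $\exists$, and $\Pc_1$ is closed under $\forall$.
\item If $\theta\in\Pc_i$, $\theta'\in\Pc_j$ and $i+j\le2$, then $\theta\land\theta'\in\Pc_{i*j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is clear for $i=0,2$. For $i=1$, note that $\theta'^N$ is stable and $\ha\vdash\theta'^N\to\theta^N$.

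In item 2, $\Pc_0\subseteq\Pc_1$ follows from \eqref{eq:spread} and item 1. If $\theta\in\Pc_1$, $\psi\in\Q$ and $\pa\vdash\psi\to\neg\theta$, then $\ha\vdash\psi^N\to\neg\theta^N$. Hence $T\vdash\psi\to\neg\theta$ by \eqref{eq:spread}.

Item 3 is immediate for $\Pc_0$ and $\Pc_1$. For $\Pc_2$, it follows from Lemma~\ref{lem:closure} for $\land$ and $\forall$.

In item 4, the classes $\Pc_0$ and $\Pc_1$ are closed under $\land$, so only $(i,j)=(0,2)$ needs an argument. If $\theta\sqsubseteq\psi\in\Q$, then $\theta\land\theta'\sqsubseteq\psi\land\theta'$. Moreover, $\neg(\psi\land\theta')$ is equivalent to $\psi\to\neg\theta'$, which is conservative by Lemma~\ref{lem:closure}.
\end{proof}

\begin{lemma}\label{lem:upper}
For every formula $\vp$, the following hold:
\begin{enumerate}
\item If $l(\vp)\le2$, then $\vp\in\Pc_{l(\vp)}$;
\item If $r(\vp)\le2$, then $\neg\vp\in\Pc_{r(\vp)}$;
\item If $\vp\in\N$ and $r(\vp)\le2$, then there is $\theta_\vp\in\Pc_{r(\vp)}$ such that $T\vdash\neg\theta_\vp\to\vp$ and $\pa\vdash\vp\to\neg\theta_\vp$;
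\item If $\vp\in\C$, then $\vp$ is conservative over $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by simultaneous induction on $\vp$, using Lemma~\ref{lem:P} throughout.

(1) Prime formulas are in $\Q$. The cases of $\land$, $\lor$ and $\exists$ are immediate, and $(\psi\to\chi)\sqsubseteq\neg\psi\lor\chi$. Let $\vp\equiv\forall x\psi$. If $\psi\in\Q$, then $\vp\in\Q$. Otherwise $l(\psi)\le1=l(\vp)$, and $\Pc_1$ is closed under $\forall$.

(2) Negated prime formulas are in $\Q$. For the connectives, use
\[
\neg(\psi\land\chi)\sqsubseteq\neg\psi\lor\neg\chi,\quad
\neg(\psi\lor\chi)\sqsubseteq\neg\psi\land\neg\chi,\quad
\neg(\psi\to\chi)\sqsubseteq\psi\land\neg\chi.
\]
Let $\vp\equiv\exists x\psi$. If $\psi\in\E$, then $\neg\vp\in\Q$. Otherwise $r(\psi)\le1=r(\vp)$ and $\neg\vp\sqsubseteq\forall x\neg\psi\in\Pc_1$. Let $\vp\equiv\forall x\psi$. If $\psi\in\N$, then $\neg\vp\sqsubseteq\exists x\theta_\psi$ by item 3 for $\psi$. If $\psi\in\C\setminus\N$, then $\vp$ is conservative by item 4 for $\psi$. So $\neg\neg\vp$ is conservative, that is, $\neg\vp\in\Pc_2$.

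(3) For $\vp\in\B$, use Lemma~\ref{lem:base}. For $N\land N'$, $\forall xN$ and $\psi\to N$, take $\theta_N\lor\theta_{N'}$, $\exists x\theta_N$ and $\psi\land\theta_N$ respectively. For $D\lor N$ and $N\lor D$, take $\neg D\land\theta_N$ and use that $D$ is decidable. These formulas lie in $\Pc_{r(\vp)}$ by items 1--3 for the subformulas.

(4) If $\vp\in\N$ and $r(\vp)\le2$, then $\neg\theta_\vp$ is conservative, and hence so is $\vp$. The other clauses are covered by Lemmata~\ref{lem:closure} and~\ref{lem:base}.
\end{proof}

\begin{theorem}\label{thm:cons}
Let $X$ be a set of sentences in $\Q_{k+1}$. Then $\pa+X$ is $\C_T$-conservative over $T+X$.
\end{theorem}
\begin{proof}
A finite conjunction of members of $X$ is in $\Q$. Apply Lemma~\ref{lem:upper}.(4).
\end{proof}

\section{Optimality of the classes $\C_T$}\label{sec:opt}
\subsection{Formulas similar to a given formula}
Let $[\vp]$ be the set of formulas which are equivalent over $\tH$ to some formula similar to $\vp$. This set is closed under substitution of terms, so unwanted free variables can always be replaced by $0$.

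\begin{lemma}\label{lem:sim}\leavevmode
\begin{enumerate}
\item $[\vp]$ contains all quantifier-free formulas. If $\theta,\theta'\in[\vp]$ and $d$ is quantifier-free, then $(d\land\theta)\lor(\neg d\land\theta')\in[\vp]$.
\item If $\psi$ is an s.p.\ subformula of $\vp$, then $[\psi]\subseteq[\vp]$. If $\theta\in[\psi]$, then $\neg\theta\in[\psi\to\chi]$.
\item If $\theta,\theta'\in[\vp]$ are sentences, then $\theta\land\theta'\in[\forall x\vp]$ and $\theta\lor\theta'\in[\exists x\vp]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction, $[\vp]$ contains $0=0$ and $\bot$. Given two formulas similar to $\vp$, rename the bound variables so that corresponding quantifiers bind the same fresh variable. Replace each pair $P,P'$ of corresponding prime formulas by an equation equivalent to $(d\land P)\lor(\neg d\land P')$. This proves item 1. For item 2, make the other subformulas true or false as needed and the intervening quantifiers vacuous. For item 3, apply item 1 with $d:\equiv(x=0)$.
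\end{proof}

\begin{lemma}\label{lem:inst}
For all $\sigma,\sigma'\in\Sigma_{k+1}$, the following hold:
\begin{enumerate}
\item If $\vp\notin\U$, then $\tH$ proves $\sigma\to\theta$ and $\theta\to\neg\neg\sigma$ for some $\theta\in[\vp]$. If $\vp$ is witnessing, then $\sigma\in[\vp]$;
\item If $\vp\notin\E$, then $\neg\sigma\in[\vp]$;
\item If $\vp\notin\Q$, then $\neg\neg\sigma\in[\vp]$;
\item If $\psi\notin\E$, then $\sigma\lor\neg\sigma\in[\exists x\psi]$;
\item If $\vp\in\E$ is branching, then $\tH$ proves $\sigma\lor\sigma'\to\theta$ and $\theta\to\neg\neg\sigma\lor\neg\neg\sigma'$ for some $\theta\in[\vp]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\sigma\equiv\exists y\delta$ with $\delta\in\Pi_k$. We prove items 1 and 2 by induction on $\vp$, for all $k$ simultaneously. By Lemma~\ref{lem:sim}.(2), all cases reduce to an immediate subformula except the following two.

Case of $\vp\equiv\exists x\psi\notin\F$: It suffices to show $\delta\in[\psi]$. For $k=0$, this is Lemma~\ref{lem:sim}.(1). For $k>0$, we have $\psi\notin\E_k$, and $\delta$ is equivalent to the negation of a $\Sigma_k$ formula. Apply item 2 for $k-1$.

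Case of $\vp\equiv\forall x\psi\notin\E$: It suffices to show $\neg\delta\in[\psi]$, which is clear for $k=0$. For $k>0$, we have $\psi\notin\U_k$, and $\neg\delta$ is equivalent to a $\Sigma_k$ formula, which is stable in $\tH$. Apply item 1 for $k-1$.

Item 3 follows from item 2, since $\vp$ has an s.p.\ implication with antecedent outside $\E$. So does item 4, since $\sigma\lor\neg\sigma$ is equivalent to $\exists y\neg(\neg\delta\land\sigma)$. In item 5, either $\vp$ is witnessing, or it has an s.p.\ disjunction with both disjuncts in $\E\setminus\F$, hence outside $\U$. In both cases item 1 applies.
\end{proof}

\subsection{Realizability interpretations}
Let $O$ and $O'$ be the sets of true $\Sigma_k$ and $\Sigma_{k+1}$ sentences. Let $\{e\}$ be the $e$-th partial $O$-recursive function. We formalize oracle computations in $\pa$ by partial truth definitions, so that ``$\{e\}(x)=y$'' is $\Sigma_{k+1}$. Put
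\[
\rho_j(x):\equiv(\{x\}(x)=j)\qquad(j=0,1).
\]
The set defined by $\rho_0$ has the degree of $O'$.

Let $\mu$ be the $O$-recursive function which sends a sentence $\exists y\delta\in\F$ to its least witness and a sentence $\forall y\delta\in\F$ to its least counterexample, with value $0$ if there is none. We choose a $\{0,1\}$-valued function $\beta$ as follows.
\begin{itemize}
\item For $\tH,\tD,\tM$, let $\beta$ be constantly $0$.
\item For $\tL,\tML$, choose $\beta$ with $O'\not\le_{\mathrm T}O\oplus\beta$ such that $\sigma_{\beta(\sigma_0,\sigma_1)}$ is false whenever the $\Sigma_{k+1}$ sentences $\sigma_0,\sigma_1$ are not both true. By \eqref{eq:wc}, the latter condition holds on a nonempty $\Pi^0_1(O)$ class. So $\beta$ exists by the relativized low basis theorem \cite{JS72}.
\item For $\tW$, let $\beta$ be the characteristic function of $O'$.
\end{itemize}

For $\tM$ and $\tML$, ``realized'' refers to Kleene's realizability relative to $O\oplus\beta$ \cite[Section 3.2]{Tro73}. A \textbf{name} of a realizer is a program which computes it from this oracle.

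For the other four theories, we use Kreisel's modified realizability \cite[Section 3.4]{Tro73} in the following model. Realizers are closed terms of G\"odel's system of primitive recursive functionals, with products and with constants for $\mu$ and $\beta$; for $\tH$ and $\tD$ we omit $\beta$. Terms are evaluated in the full type structure and are their own names. A prime sentence is realized by every term of type $0$ if it is true, and by none otherwise. A realizer of $\vp\to\psi$ sends each closed term realizing $\vp$ to a realizer of $\psi$. A realizer of $\forall x\vp$ sends each numeral $\bar n$ to a realizer of $\vp(\bar n)$. Realizers of $\land$, $\lor$ and $\exists$ are the usual tuples, whose first component gives the disjunct or the witness in the last two cases.

Both interpretations have the following standard properties.
\begin{enumerate}
\item[(R1)] From a derivation of a sentence in $\ha$ from finitely many sentences, and names of realizers of these, one can compute a name of a realizer of the conclusion.
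\item[(R2)] A sentence $\neg\vp$ is realized if and only if $\vp$ is not, and then it is realized by every object of the appropriate type.
\item[(R3)] A sentence in $\F$ or $\Sigma_{k+1}$ is realized if and only if it is true. For $\delta(\vec x)\in\F$, the sentence $\forall\vec x(\delta\lor\neg\delta)$ is realized.
\item[(R4)] The disjunct or witness given by a realizer is computable from its name with oracle $O\oplus\beta$.
\end{enumerate}
Here (R3) is proved by induction on $\delta$, using $\mu$ at the quantifiers.

In the modified case, normalization of a closed term $t$ of type $0$ terminates whichever $\{0,1\}$-valued function is put in place of $\beta$. By K\"onig's lemma, an $O$-recursive procedure therefore converts $t$ into a \textbf{table} $(m,v)$, where $v\colon\{0,1\}^m\to\mathbb N$ and the value of $t$ is $v(\beta{\restriction}m)$. Let $b(t):=\max v$. Then $b$ is $O$-recursive and bounds the value of $t$. For $\tH$ and $\tD$ we take $m=0$, so that $b(t)$ is the value of $t$.

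\begin{lemma}\label{lem:sound}
From a proof of a sentence in $T$, one can compute a name of a realizer of it.
\end{lemma}
\begin{proof}
By (R1), it suffices to treat the additional axioms. We realize $\LEM{\Sigma_k}$ by (R3), $\MP$ by unbounded search, and $\LLPO$ and $\WLPO$ by consulting $\beta$.

For $\tD$ (cf.\ \cite{Koh15}), suppose that a realizer of $\sigma\lr\neg\sigma'$ is given. Apply its component for $\neg\sigma'\to\sigma$ to a fixed term, and test whether the resulting number is a witness of $\sigma$. If so, we realize $\sigma$. If not, then $\neg\sigma'$ is not realized, by (R2). Hence $\sigma$ is not realized, and we realize $\neg\sigma$.
\end{proof}

\begin{definition}
A formula $\theta(x)$ with no other free variable is \textbf{uniformly realized} if some recursive function sends each $n$ to a name of a realizer of $\theta(\bar n)$. It is a \textbf{counterexample} if it is provable in $\pa$ and not uniformly realized.
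\end{definition}

Let $\theta$ be a counterexample. Then $\forall x\theta$ is not realized. Some $\theta(\bar n)$ is unprovable in $T$, since otherwise a search for proofs would realize $\theta$ uniformly. Furthermore, every $\pa$-provable $\theta'(x)$ with $T\vdash\theta'\to\theta$ is again a counterexample.

We write $\sigma\sqcup\sigma'$ for $\neg\neg\sigma\lor\neg\neg\sigma'$ if $T\in\{\tH,\tD\}$, and for $\sigma\lor\sigma'$ if $T\in\{\tL,\tW\}$.

\begin{lemma}\label{lem:ce}
The following are counterexamples:
\begin{enumerate}
\item $\neg\rho_0\lor\neg\rho_1$, if $T\in\{\tH,\tD,\tM\}$;
\item $\neg\rho_0\lor\neg\neg\rho_0$, if $T\neq\tW$;
\item $\neg\neg(\rho_0\lor\rho_1)\to\rho_0\sqcup\rho_1$, if $T\notin\{\tM,\tML\}$;
\item $\rho_0\lor\neg\rho_0$, for every $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
All four are provable in $\pa$. Suppose that they are uniformly realized. In item 1, we get a total $O$-recursive $f$ with $\{n\}(n)\ne f(n)$ for all $n$, which is absurd. In item 2, we get $O'\le_{\mathrm T}O\oplus\beta$.

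In item 3, apply the given realizers to a fixed term. We obtain a recursive sequence of terms which realize $\rho_0(\bar n)\sqcup\rho_1(\bar n)$ whenever $\{n\}(n)\in\{0,1\}$. For $\tH$ and $\tD$, this gives a total $O$-recursive $f\colon\mathbb N\to\{0,1\}$ with $f(n)=\{n\}(n)$ for all such $n$. An index of $1-f$ yields a contradiction. For $\tL$ and $\tW$, the function $b$ gives an $O$-recursive bound on a witness of $\rho_0(\bar n)$ whenever there is one. Then $\rho_0$ defines an $O$-recursive set, a contradiction.

Item 4 follows from item 2 if $T\ne\tW$, and from the same bounding argument if $T=\tW$.
\end{proof}

\begin{lemma}\label{lem:W}
If $T=\tW$ and $\vp,\psi\notin\F_{k+1}$, then $[\vp\lor\psi]$ contains a counterexample.
\end{lemma}
\begin{proof}
Let $d(e):=1$ if $\{e\}(e)$ converges to a table $(m,v)$ with $v(\beta{\restriction}m)=0$, and $d(e):=0$ otherwise. Define $d_s(e)$ in the same way, bounding by $s$ both the length of this computation and the witnesses of the $\Sigma_{k+1}$ sentences decided by $\beta$. Then $d_s(e)$ is $O$-recursive, and $\pa$ proves that it is always defined and is eventually constant in $s$. For $j=0,1$, put
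\[
\lambda_j(x,s):\equiv\exists t\ge s\,(d_t(x)=j),\qquad\alpha_j(x):\equiv\exists s\,\neg\lambda_{1-j}(x,s).
\]
We have $\pa\vdash\alpha_0\lor\alpha_1$. Since $\lambda_j$ is $\Sigma_{k+1}$, the sentence $\alpha_j(\bar n)$ is realized if and only if $d(n)=j$. By Proposition~\ref{prop:FK}, $\tH\vdash\lambda_0(x,s)\lor\lambda_1(x,s')$. Hence $\tH$ proves $\alpha_j\to\forall s\lambda_j$ and $\forall s\neg\neg\lambda_j\to\neg\alpha_{1-j}$.

We claim that for each $\chi\notin\F_{k+1}$ and each $j$, there is $\theta\in[\chi]$ such that $\tH$ proves $\alpha_j\to\theta$ and $\theta\to\neg\alpha_{1-j}$. We use induction on $\chi$. If $\chi\equiv\exists y\chi'$, then $\chi'\notin\E$, so $\alpha_j\in[\chi]$ by Lemma~\ref{lem:inst}.(2). If $\chi\equiv\forall y\chi'$, then $\chi'\notin\U$; take $\theta:\equiv\forall s\theta'$, where $\theta'$ lies between $\lambda_j$ and $\neg\neg\lambda_j$ as in Lemma~\ref{lem:inst}.(1). Otherwise some immediate subformula is outside $\F_{k+1}$, and Lemma~\ref{lem:sim}.(2) applies. For an antecedent, we negate the formula obtained for $1-j$.

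By the claim, $[\vp\lor\psi]$ contains a $\pa$-provable formula which implies $\neg\alpha_1\lor\neg\alpha_0$ in $\tH$. If the latter were uniformly realized, some $\{e\}$ would send each $n$ to a table $(m,v)$ with $v(\beta{\restriction}m)=d(n)$. For $n=e$, this contradicts the definition of $d$.
\end{proof}

The next lemma accounts for the equations $1*2=2*2=3$.

\begin{lemma}\label{lem:two}
Let $T\notin\{\tM,\tML\}$. There are $\Sigma_{k+1}$ formulas $\sigma_i^j(x)$, for $i,j\in\{0,1\}$, such that the sentences $\tau_i:\equiv\forall x(\sigma_i^0\lor\sigma_i^1)$ satisfy the following:
\begin{enumerate}
\item $\tau_0$ and $\tau_1$ are true, and $\pa\vdash\tau_0\lor\tau_1$;
\item neither of the sentences $\forall x(\sigma_i^0\sqcup\sigma_i^1)$ is realized.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t_0,t_1,\dots$ list the closed terms of type $0\to0$. We build two sequences $g_0,g_1$, initially empty, by an $O$-recursive process. In round $2e+i$, let $n$ be the current length of $g_i$, and run the computation of $b(t_e\bar n)$. At each step at which it has not yet halted, append $0$ to $g_{1-i}$. When it halts, append $b(t_e\bar n)+1$ to $g_i$ and begin the next round.

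Let $\sigma_i^j(x)$ say that for some $y$ of parity $j$, the process gives $g_i$ the entry $y$ at position $x$. Since $b$ is total, every round ends, so both $\tau_i$ are true. Without using the totality of $b$, $\pa$ proves that after $s$ steps the two lengths add up to $s$. Hence $\pa\vdash\tau_0\lor\tau_1$.

Suppose that $\forall x(\sigma_i^0\sqcup\sigma_i^1)$ is realized. For $\tL$ and $\tW$, some $t_e$ then defines $g_i$. For $\tH$ and $\tD$, some $t_e$ defines the parity of $g_i$. Both are impossible, since $g_i(n)=b(t_e\bar n)+1$ for the number $n$ of round $2e+i$.
\end{proof}

For $\tM$ and $\tML$, we put $\sigma_i^j:\equiv(0=0)$, so that item 1 holds for every $T$.

\subsection{The optimality theorem}
\begin{lemma}\label{lem:sharp}
Let $\vp\in\C\setminus\N$. Then $T\notin\{\tM,\tML\}$, and for all $\sigma,\sigma'$ there is $\theta\in[\vp]$ such that $\tH$ proves $\sigma\lor\sigma'\to\theta$ and $\theta\to\sigma\sqcup\sigma'$. If $T\in\{\tL,\tW\}$, then $\vp$ is witnessing.
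\end{lemma}
\begin{proof}
If $\vp\notin\E$, the clauses for $\C$ and $\N$ show that $\vp$ has an immediate s.p.\ subformula in $\C\setminus\N$. Hence $\vp$ has an s.p.\ subformula $\psi\in\E\setminus\N$. This $\psi$ is branching and is not in $\B_T$. So $T\notin\{\tM,\tML\}$, and $\psi$ is witnessing if $T\in\{\tL,\tW\}$. Now apply items 1 and 5 of Lemma~\ref{lem:inst}.
\end{proof}

Put $Z_0:=\{0=0\}$, $Z_1:=\{\tau_0,\tau_1\}$, $Z_2:=\{\neg\tau_0,\neg\tau_1\}$ and $Z_3:=\{\bot\}$. For a set $\Theta$ of sentences containing a theorem of $\tH$, let $\rk(\Theta)$ be the largest $i$ such that every member of $Z_i$ follows in $\pa$ from some realized member of $\Theta$. As $\pa\vdash\tau_0\lor\tau_1$, the condition then holds for all smaller $i$ as well.

By (R2), the rank does not change when sentences are replaced by others whose double negations are equivalent over $\tH$. If, up to such replacement, $\Theta''$ contains $\theta\land\theta'$ for all $\theta\in\Theta$ and $\theta'\in\Theta'$, then
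\begin{equation}\label{eq:rank}
\rk(\Theta'')\ge\rk(\Theta)*\rk(\Theta').
\end{equation}
Indeed, $\rk(\Theta'')$ is at least the larger of the two ranks. If one rank is $2$ and the other is positive, we conjoin realized sentences implying $\neg\tau_0$ and $\tau_0$.

Let $\Theta^+(\vp)$ be the set of sentences in $[\vp]$, and $\Theta^-(\vp)$ the set of their negations.

\begin{lemma}\label{lem:lower}
For every formula $\vp$, the following hold:
\begin{enumerate}
\item $\rk(\Theta^+(\vp))\ge l(\vp)$ and $\rk(\Theta^-(\vp))\ge r(\vp)$;
\item If $\vp\notin\C$, then $[\vp]$ contains a counterexample.
\end{enumerate}
\end{lemma}
\begin{proof}
We use simultaneous induction on $\vp$. There is nothing to prove for prime formulas.

(1) The entries of Definition~\ref{def:C} given by $\max$, and the entry $l(\exists x\psi)$, follow from Lemma~\ref{lem:sim}.(2). The three entries with $*$ for the connectives follow from \eqref{eq:rank}.

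Case of $l(\forall x\psi)$ with $\psi\notin\Q$: By Lemma~\ref{lem:inst}.(3), $\Theta^+(\forall x\psi)$ contains $\forall x\neg\neg(\sigma_i^0\lor\sigma_i^1)$. This sentence is realized because $\tau_i$ is true. So the rank is at least $1$. By Lemma~\ref{lem:sim}.(3) and \eqref{eq:rank}, it is also at least $l(\psi)*l(\psi)$. The larger of these two numbers is $1*l(\psi)$.

Case of $r(\exists x\psi)$ with $\psi\notin\E$: The argument is the same, using Lemma~\ref{lem:inst}.(2) and the sentences $\neg\exists x\neg(\sigma_i^0\lor\sigma_i^1)$.

Case of $r(\forall x\psi)$: If $\psi\in\N$, use Lemma~\ref{lem:sim}.(2). If $\psi\in\C\setminus\N$, apply Lemma~\ref{lem:sharp} to $\sigma_i^0,\sigma_i^1$ to get $\theta(x)\in[\psi]$. Then $\neg\forall x\theta$ is realized by Lemma~\ref{lem:two}, and it implies $\neg\tau_i$. So the rank is at least $2$. In the remaining case, $[\psi]$ contains a counterexample $\theta$ by the induction hypothesis. Then $\neg\forall x\theta$ is realized and is refutable in $\pa$, so the rank is $3$.

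(2) Let $\vp\notin\C$. If $\vp\in\N$, then $r(\vp)=3$. By item 1, some $\pa$-provable sentence in $[\vp]$ is not realized, and it is a counterexample.

Now let $\vp\notin\N$, and note that $\vp\notin\E$. By the induction hypothesis and Lemma~\ref{lem:sim}.(2), we may assume that all immediate s.p.\ subformulas of $\vp$ are in $\C$. Then $\vp$ is neither a conjunction nor a universal formula.

Case of $\vp\equiv\exists x\psi$: We have $\psi\notin\E$. Apply Lemmata~\ref{lem:inst}.(4) and~\ref{lem:ce}.(4).

Case of $\vp\equiv\psi\to\chi$: We have $\psi\notin\Q$ and $\chi\in\C\setminus\N$. Apply Lemma~\ref{lem:sharp} to $\rho_0,\rho_1$ to get $\theta\in[\chi]$. By Lemma~\ref{lem:inst}.(3), $[\vp]$ contains $\neg\neg(\rho_0\lor\rho_1)\to\theta$. This is a counterexample by Lemma~\ref{lem:ce}.(3).

Case of $\vp\equiv\psi\lor\chi$: Neither disjunct is in $\D\cap\E$, and in particular neither is in $\F$. By symmetry, assume $\psi\notin\E$.

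Suppose first that $T\ne\tW$. If $\chi\notin\U$, then $[\vp]$ contains $\neg\rho_0\lor\theta$ for some $\theta$ between $\rho_0$ and $\neg\neg\rho_0$. This is a counterexample by Lemma~\ref{lem:ce}.(2). If $\chi\in\U$, then $\chi\notin\E$, so by symmetry we may also assume $\psi\in\U$. Since $\vp\in\U\setminus\N$, we have $T\in\{\tH,\tD,\tM\}$. Then $[\vp]$ contains the counterexample $\neg\rho_0\lor\neg\rho_1$.

Suppose next that $T=\tW$. If $\chi\notin\N$, then $\chi$ is witnessing by Lemma~\ref{lem:sharp}, and $[\vp]$ contains the counterexample $\neg\rho_0\lor\rho_0$. So let $\chi\in\N$. No member of $\N_{\tW}$ is witnessing, and hence $\N\cap\F_{k+1}\subseteq\D$. It follows that $\chi\notin\E$, so by symmetry we may also assume $\psi\in\N$. Since $\vp\notin\N$, neither disjunct is in $\D$. Thus neither is in $\F_{k+1}$, and Lemma~\ref{lem:W} applies.
\end{proof}

\begin{theorem}\label{thm:opt}
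Every formula outside $\C_T$ is similar to a sentence which is provable in $\pa$ but not in $T$.
\end{theorem}
\begin{proof}
Take a counterexample $\theta\in[\vp]$ and $n$ with $T\nvdash\theta(\bar n)$. The sentence $\theta(\bar n)$ is equivalent over $\tH$ to a sentence similar to $\vp$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:cons} and~\ref{thm:opt}. Lemmata~\ref{lem:upper}.(2) and~\ref{lem:lower}.(1) also give the exact range of Glivenko's theorem in arithmetic.

\begin{corollary}
For every formula $\vp$, we have $r(\vp)\le2$ if and only if $T\vdash\neg\neg\vp'$ for all $\pa$-provable $\vp'$ similar to $\vp$.
\end{corollary}

\begin{remark}\label{rem:re}
Some restriction such as closure under similarity is unavoidable. Let $\theta$ be a sentence provable in $\pa$ but not in $T$, and let $\xi$ be a $\Sigma_1$ sentence. The statement ``if $\pa\vdash\xi\land\theta$, then $T\vdash\xi\land\theta$'' holds exactly when $\xi$ is false. So the set of all formulas for which conservation holds is not recursively enumerable. Wiesnet \cite{Wie26} proved related non-recursiveness results for the refined A-translation.
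\end{remark}

\section{Reversals of conservation theorems}\label{sec:rev}
Let $\CONS{\Gamma}$ be the scheme consisting of the $\pa$-provable members of $\Gamma$. Then $\pa$ is $\Gamma$-conservative over a theory exactly when that theory proves $\CONS{\Gamma}$. Theorem~\ref{thm:main} determines which theories of the hierarchy imply $\CONS{\Gamma}$. We now determine which of them follow from it.

\begin{definition}
A class $\Gamma$ has one of the following \textbf{patterns of level $k$} if some member of $\Gamma$ has an s.p.\ subformula of the indicated form, where disjunctions may be read in either order:
\begin{enumerate}
\item[(P0)] $\exists x\psi$ with $\psi\notin\E$;
\item[(P1)] $\psi\lor\chi$ with $\psi\notin\E$ and $\chi\notin\U$;
\item[(P2)] $\psi\lor\chi$ with $\psi\notin\E$ and $\chi\notin\F$;
\item[(P3)] $\psi\to\chi$ with $\psi\notin\Q$, or $\psi\lor\chi$ with $\psi\notin\E$, where $\chi$ is witnessing;
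\item[(P4)] $\psi\to\chi$ with $\psi\notin\Q$ and $\chi$ branching.
\end{enumerate}
\end{definition}

Let $\DNS$ be the scheme $\forall x\neg\neg\vp\to\neg\neg\forall x\vp$ and $\mathrm{WLEM}$ the scheme $\neg\vp\lor\neg\neg\vp$, both for arbitrary formulas.

\begin{lemma}\label{lem:kripke}\leavevmode
\begin{enumerate}
\item $S_1:=\tML+\DNS$ does not prove $\WLPO$.
\item $S_2:=\tM+\DNS$ does not prove $\LLPO$.
\item $S_3:=\tH+\mathrm{WLEM}+\DNS$ does not prove $\MP$.
\item $S_4:=\tH+\DNS$ does not prove $\LEM{\Delta_{k+1}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pa^+$ be $\pa$ together with the true sentences in $\F$. There is $n$ such that each of $\rho_0(\bar n)$ and $\rho_1(\bar n)$ is consistent with $\pa^+$. Otherwise a search for refutations would give a total $O$-recursive $f$ with $\{n\}(n)\ne f(n)$ for all $n$. Take $M_j\models\pa^++\rho_j(\bar n)$. Both $\rho_j(\bar n)$ are false, since true $\Sigma_{k+1}$ sentences hold in both models.

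Consider a Kripke model with root $\mathbb N$, whose other nodes are leaves chosen from $\mathbb N,M_0,M_1$. It forces $\ha$ by Smory\'nski's theorem that adding the standard model as a root preserves $\ha$ \cite[Chapter V]{Tro73}. It forces $\DNS$ because it is finite. By induction, the root forces a sentence in $\F$ if and only if it is true. So the model forces $\tH$, and the root forces a $\Sigma_{k+1}$ sentence if and only if it is true.

For items 1--4, take the leaves $\{\mathbb N,M_0\}$, $\{\mathbb N,M_0,M_1\}$, $\{M_0\}$ and $\{M_0,M_1\}$ respectively. The leaf $\mathbb N$ ensures $\MP$ in the first two models. The first model forces $\LLPO$, since a $\Sigma_{k+1}$ sentence which fails in $M_0$ fails at every node. The third is linear and forces $\mathrm{WLEM}$. In each model, the principle in question fails at the root for $\sigma:\equiv\rho_0(\bar n)$ and $\sigma':\equiv\rho_1(\bar n)$.
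\end{proof}

\begin{theorem}\label{thm:rev}
Let $\Gamma$ be closed under similarity. Then $\tH+\CONS{\Gamma}$ proves
\begin{enumerate}
\item $\WLPO$ if and only if $\Gamma$ has {\rm(P0)} or {\rm(P1)};
\item $\LLPO$ if and only if $\Gamma$ has {\rm(P0)} or {\rm(P2)};
\item $\MP$ if and only if $\Gamma$ has {\rm(P0)} or {\rm(P3)};
\item $\LEM{\Delta_{k+1}}$ if and only if $\Gamma$ has {\rm(P0)}, {\rm(P2)} or {\rm(P4)}.
\end{enumerate}
Moreover, $\ha+\CONS{\Gamma}$ proves $\LEM{\Sigma_{k+1}}$ if and only if $\Gamma$ has {\rm(P0)}, or both {\rm(P1)} and {\rm(P3)}.
\end{theorem}
\begin{proof}
We first show the ``if'' directions of items 1--4. For $\vp\in\Gamma$, the theory proves every $\pa$-provable member of $[\vp]$, and we apply Lemma~\ref{lem:inst}.

Pattern (P0) gives $\sigma\lor\neg\sigma$, and (P1) gives $\WLPO$. Pattern (P3) gives $\neg\neg\sigma\to\sigma$ or $\neg\sigma\lor\sigma$. If (P2) holds and (P1) fails, then both disjuncts are outside $\E$. So we obtain $\neg\hat\sigma\lor\neg\hat\sigma'$. Under the assumption $\neg(\sigma\land\sigma')$, we have $\sigma\lr\hat\sigma$ and $\sigma'\lr\hat\sigma'$ by \eqref{eq:wc}, and $\LLPO$ follows. If (P4) holds while (P0) and (P2) fail, then $\chi$ has a branching s.p.\ subformula in $\E$. So we obtain \eqref{eq:mpv}. This implies $\LEM{\Delta_{k+1}}$: from $\sigma\lr\neg\sigma'$ we get $\neg\neg(\sigma\lor\sigma')$, and then $\neg\neg\sigma$ yields $\sigma$, while $\neg\neg\sigma'$ yields $\neg\sigma$.

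For the ``only if'' direction of item $i$, assume that the patterns are absent. By Lemma~\ref{lem:kripke}, it suffices to show that each member of $\Gamma$ is conservative over $S_i$. We use induction on its s.p.\ subformulas. Since (P0) fails, those beginning with $\exists$ are in $\E$. By Kuroda's negative translation, $\pa\vdash\theta$ implies $\ha+\DNS\vdash\neg\neg\theta$. So stable formulas are conservative over $S_i$. By Lemma~\ref{lem:nf}.(1), it also follows that all formulas in $\E$ are stable in $S_1$ and $S_2$.

Case of $i=1$: Each s.p.\ disjunction is in $\E\cup\U$ or has a disjunct in $\F$. As formulas in $\U$ are stable by Lemma~\ref{lem:nf}.(2), all s.p.\ subformulas are stable in $S_1$.

Case of $i=2$: Each s.p.\ disjunction is in $\E$ or has a disjunct in $\F$. So all s.p.\ subformulas are stable in $S_2$.

Case of $i=4$: The disjunctions are as for $i=2$. Lemma~\ref{lem:closure} covers everything except $\psi\to\chi$ with $\psi\notin\Q$. There $\chi$ is not branching, so $\chi$ and $\psi\to\chi$ are stable.

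Case of $i=3$: In $S_3$, stable formulas are decidable, so all non-witnessing formulas are decidable. A witnessing implication has its antecedent in $\Q$. In $\psi\lor\chi$ with $\chi$ witnessing, we have $\psi\in\E$. If $\psi$ is also witnessing, the disjunction is in $\E$; otherwise $\psi$ is decidable. Thus Lemma~\ref{lem:closure} applies in all cases.

For the last assertion, note that each of (P0) and (P3) provides an s.p.\ subformula $\exists x\psi\notin\F_k$. Hence $\Gamma$ has (P0) at every level below $k$. By induction on the level, $\ha+\CONS{\Gamma}$ contains $\tH$. The assertion now follows from items 1 and 3.
\end{proof}

Each principle in items 1--4 implies $\LEM{\Sigma_k}$. So Theorem~\ref{thm:rev} also decides whether it follows from $\CONS{\Gamma}$ over $\ha$ alone. In particular, we obtain the exact range of Proposition~\ref{prop:FK}.(2).

\begin{corollary}
Let $k\ge1$, and let $\Gamma$ be closed under similarity. The following are equivalent:
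\begin{enumerate}
\item For every semi-classical arithmetic $S$, $\pa$ is $\Gamma$-conservative over $S$ if and only if $S\vdash\LEM{\Sigma_k}$;
\item $\Gamma\subseteq\C_{\tH}$, and at level $k-1$ the class $\Gamma$ has {\rm(P0)}, or both {\rm(P1)} and {\rm(P3)}.
\end{enumerate}
\end{corollary}

\begin{remark}
If $T\ne\tD$ is of level $k$, its additional axioms belong to $\C_T$. Hence $\CONS{\C_T}$ axiomatizes $T$ over $\ha$. In contrast, $\C_{\tD}=\C_{\tH}$ although $\tD\ne\tH$. So $\LEM{\Delta_{k+1}}$ is not equivalent to $\CONS{\Gamma}$ for any $\Gamma$ closed under similarity. Our results locate every such $\CONS{\Gamma}$ relative to the hierarchy; they do not compare all of these schemes with one another.
\end{remark}

\section{The structure of the conservation theorems}\label{sec:chain}
We apply the results to the classes studied in \cite{FK23}. Let $\underline\Gamma$ be the class of sentences in $\Gamma$, and $\bigvee\Pi_{k+1}$ the class of finite disjunctions of $\Pi_{k+1}$ formulas. Let $\Gamma\text{-}\underline{\mathrm{DNE}}$ be the scheme $\forall\vec x\neg\neg\vp\to\forall\vec x\vp$, where $\vp\in\Gamma$ and $\vec x$ lists its free variables. The \textbf{contrapositive collection rule} for $\Pi_{k+1}$ infers $\exists y<t\,\forall z\,\vp$ from $\forall w\,\exists y<t\,\forall z<w\,\vp$, where $\vp(y,z)\in\Pi_{k+1}$ and $t$ is a term.

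\begin{theorem}\label{thm:collapse}
Let $S$ be semi-classical arithmetic and $X$ a set of sentences in $\Q_{k+1}$. The following are pairwise equivalent:
\begin{enumerate}
\item $S+X\vdash\DNE{(\Pi_{k+1}\lor\Pi_{k+1})}$;
\item $\pa+X$ is $\U_{k+1}$-conservative over $S+X$;
\item $\pa+X$ is $\bigvee\Pi_{k+1}$-conservative over $S+X$;
\item $\pa+X$ is $(\Pi_{k+1}\lor\Pi_{k+1})$-conservative over $S+X$;
\item $S+X\vdash\U_{k+1}\text{-}\underline{\mathrm{DNE}}$;
\item $S+X\vdash(\Pi_{k+1}\lor\Pi_{k+1})\text{-}\underline{\mathrm{DNE}}$;
\item $S+X$ is closed under the contrapositive collection rule for $\Pi_{k+1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\to2)$: For $T=\tL$, a simultaneous induction shows that $r$ vanishes on $\U$ and $l$ vanishes on $\E$. So $\U\subseteq\C_{\tL}$, and Theorem~\ref{thm:cons} applies. The implications $(2\to3\to4)$ and $(5\to6)$ are trivial, and $(1\to5)$ follows from Lemma~\ref{lem:nf}.(2).

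$(4\to1)$: By \cite[Lemma 5.5]{FK23}, $S+X$ contains $\tH$. Hence it proves $\neg\hat\sigma\lor\neg\hat\sigma'$ for all $\sigma,\sigma'$. This gives $\LLPO$ as in the proof of Theorem~\ref{thm:rev}.

$(1\to7)$: By induction on the bound, $\tL\vdash\exists y<t\,\neg\sigma(y)\lr\neg\forall y<t\,\sigma(y)$. So the conclusion of the rule is equivalent in $\tL$ to a $\Pi_{k+1}$ formula. If $S+X$ proves the premise, then $\pa+X$ proves the conclusion, and item 2 applies.

$(6\to4)$ and $(7\to4)$: By \cite[Theorem 5.19]{FK23}, item 4 is equivalent to closure under either of two rules, for $\pi,\pi'\in\Pi_{k+1}$. The first infers $\pi\lor\pi'$ from its double negation, and item 6 gives this rule. The second infers $\pi\lor\forall z\pi'$ from $\forall z(\pi\lor\pi')$, where $z$ is not free in $\pi$. From this premise, induction gives $\forall w(\pi\lor\forall z<w\,\pi')$. Apply item 7 with $t=2$ and a formula $\vp(y,z)$ equivalent to $\pi$ for $y=0$ and to $\pi'$ otherwise.
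\end{proof}

Thus the strictness suggested in \cite[Remark 5.20]{FK23} fails, and the question in \cite[Remark 5.21]{FK23} has a positive answer.

Theorem~\ref{thm:collapse}, together with \cite[Theorem 6.18 and Proposition 7.1]{FK23}, gives the following equivalences over $\ha$:
\begin{align*}
\CONS{\underline{\F_{k+1}}}&\iff\LLPO+\LEM{\underline{\Sigma_{k+1}}},\\
\CONS{\underline{\E_{k+2}}}&\iff\LLPO+\CONS{\underline{\Sigma_{k+2}}}.
\end{align*}
Consequently, every node of \cite[Figure 1]{FK23}, read with $k+1$ in place of $k$, is equivalent to one of the five schemes below.

\begin{theorem}
Over $\ha$, each of the implications
\[
\LEM{\Sigma_{k+1}}\Rightarrow\CONS{\underline{\E_{k+2}}}\Rightarrow\CONS{\underline{\F_{k+1}}}\Rightarrow\LLPO\Rightarrow\LEM{\Sigma_k}
\]
is strict.
\end{theorem}
\begin{proof}
The last two separations are noted in \cite[Section 7]{FK23}. They also follow from Theorem~\ref{thm:opt}, since $\Sigma_{k+1}\lor\Pi_{k+1}\not\subseteq\C_{\tL}$ and $\Pi_{k+1}\lor\Pi_{k+1}\not\subseteq\C_{\tH}$.

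For the first two, we use the interpretation for $T=\tL$. It realizes every true $\Sigma_{k+2}$ sentence, by (R2) and (R3). Hence it realizes $\CONS{\underline{\E_{k+2}}}$. By Lemma~\ref{lem:ce}.(4), it does not realize $\LEM{\Sigma_{k+1}}$.

It remains to show that $\tL+\LEM{\underline{\Sigma_{k+1}}}$ does not prove $\CONS{\underline{\Sigma_{k+2}}}$. Define an $O'$-recursive function $h$ as follows. On input $e$, ask whether $\{e\}(e)$ converges to a list of $\Sigma_{k+1}$ sentences $\sigma_1,\dots,\sigma_m$ and a closed term $t$ taking $m$ numerical arguments to a number. If so, let $w_i$ be the least witness of $\sigma_i$, or $0$ if there is none. Ask whether the computation of $b(t\bar w_1\cdots\bar w_m)$ converges, and if so, output its result plus $1$. In all other cases, output $0$. Since convergence is always tested first, $\pa$ proves that $h$ is total. Hence each $\Sigma_{k+2}$ sentence $\eta_n:\equiv\exists y\,(h(\bar n)=y)$ is provable in $\pa$.

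Suppose that $\tL+\LEM{\underline{\Sigma_{k+1}}}$ proves every $\eta_n$. Given $n$, we can then find sentences $\sigma_1,\dots,\sigma_m$ and a proof in $\tL$ of $\bigwedge_i(\sigma_i\lor\neg\sigma_i)\to\eta_n$. Each $\sigma_i\lor\neg\sigma_i$ is realized by $u_i\bar w_i$, where the term $u_i$ tests whether its argument is a witness of $\sigma_i$. By Lemma~\ref{lem:sound}, we can compute a term $t$ such that $t\bar w_1\cdots\bar w_m$ is the witness given by a realizer of $\eta_n$. By (R2) and (R3), this witness is $h(n)$. Let $e$ be an index of the recursive map $n\mapsto(\sigma_1,\dots,\sigma_m,t)$. For $n=e$, we obtain $h(e)>b(t\bar w_1\cdots\bar w_m)\ge h(e)$, a contradiction.
\end{proof}

\end{document}
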